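\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dd{\mathbf d}
\newcommand\eps{\varepsilon}

\begin{document}

\title[The diameter of connected graphs with given degrees]
{Tail bounds for the diameter of random connected graphs with given
degrees and surplus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a uniformly random connected simple graph with $n$ vertices,
an arbitrary prescribed degree sequence, and surplus $s$. We prove a tail
bound for its diameter, with absolute constants, which is exponential at
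moderate distances and sub-Gaussian at large ones. If $s\ge2$ and the
proportion of vertices of degree two is bounded away from one, the expected
diameter is $O((1+\sqrt{n/s})\log s)$; this proves a conjecture of
Addario-Berry and Crudele. Our general bound on the expectation has the
correct order for every sequence with bounded degrees. We also disprove a
second conjecture of the same authors, that subcubic sequences
stochastically maximize the diameter, and show that it holds for
expectations up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\dd=(d_1,\dots,d_n)$, $n\ge2$, be the degree sequence of some connected
simple graph on $\{1,\dots,n\}$, and let $G$ be chosen uniformly among all
connected simple graphs with these degrees. Each of them has $n+s-1$ edges,
where
\[
 s:=1+\frac12\sum_{v=1}^n(d_v-2)
\]
is the \emph{surplus}; thus $G$ is a tree exactly when $s=0$. We write $n_i$
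for the number of vertices of degree $i$, and call those of degree one
\emph{leaves}. The \emph{core} of $G$ is what remains when leaves are deleted
repeatedly. For $s\ge2$, the \emph{kernel} $K$ is the multigraph obtained
from the core by suppressing its vertices of degree two.

The case $s=0$ is well understood. Addario-Berry, Devroye and Janson
\cite{ADJ} proved sub-Gaussian tail bounds, at scale $\sqrt n$, for the
height of a conditioned Galton--Watson tree with finite variance. Bounds for
trees with given degrees followed in \cite{A,ABHK}, and Addario-Berry and
Donderwinkel \cite{AD} obtained a sub-Gaussian bound for every degree
sequence.

For general $s$, Addario-Berry and Crudele \cite[Theorem 1.1]{AC} showed that
if $n_2<(1-\eps)n$, then
\begin{equation}\label{ac}
 \E\diam(G)=O\bigl(\sqrt{n/\eps}+\eps^{-1}\log n\bigr).
\end{equation}
This bound does not improve as the surplus grows. They conjectured
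\cite[Conjecture 1]{AC} that for fixed $\eps$ and $s\to\infty$,
\begin{equation}\label{conj}
 \E\diam(G)=O\bigl((1+\sqrt{n/s})\log s\bigr),
\end{equation}
and noted that even $o(\sqrt n)$ would be of interest. They also expected the
second term in \eqref{ac} to be unnecessary. The expression in \eqref{conj}
is the order of the diameter of the slightly supercritical Erd\H os--R\'enyi
giant component, in terms of its own size and surplus \cite{DKLP,RW}. (For
giant components of graphs with given degrees, see \cite{ARY}.)

We prove both predictions, as consequences of a tail bound that holds for
every $\dd$. The relevant scales are
\begin{equation}\label{scales}
 \theta:=\frac{n+s}{\sqrt{n_1+s}},\qquad
 \lambda:=\frac{\theta}{\sqrt{s+1}}.
\end{equation}
Throughout, $C$ and $c$ are positive absolute constants whose values may
change between occurrences; numbered constants stay fixed. The main result
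is Theorem~\ref{TD}, and Theorem~\ref{TK} is a step towards it. The proofs
are in Section~\ref{Spf}.

\begin{theorem}\label{TK}
Suppose that $s\ge2$. Then, for all $y\ge0$,
\[
 \P\bigl(\diam(K)\ge C(\log s+y)\bigr)\le e^{-y}.
\]
\end{theorem}

\begin{theorem}\label{TD}
For every $\dd$ and all $x\ge0$,
\[
 \P\bigl(\diam(G)> C\lambda\log(s+2)+x\bigr)
 \le C\exp\Bigl(-c\,\frac{x}{\lambda}-c\,\frac{x^2}{\theta^2}\Bigr).
\]
In particular, $\E\diam(G)\le C\lambda\log(s+2)$.
\end{theorem}

\begin{corollary}\label{CD}
Suppose that $n_2\le(1-\eps)n$, where $\eps>0$. Then
\begin{equation}\label{cd1}
 \E\diam(G)\le\frac{C}{\sqrt\eps}
 \Bigl(1+\sqrt{\frac n{s+1}}\Bigr)\log(s+2).
\end{equation}
Moreover, for all $x\ge0$,
\begin{equation}\label{cd2}
 \P\bigl(\diam(G)\ge x\bigr)\le Ce^{-c\eps x^2/n},
\end{equation}
and thus $\E\diam(G)\le C\sqrt{n/\eps}$.
\end{corollary}

The bound \eqref{cd1} proves \eqref{conj}, while \eqref{cd2} extends the
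sub-Gaussian bound for trees to every surplus.

A logarithmic bound for the kernel, with failure probability $O(1/s)$, was
proved in \cite{AC}. That result has an explicit constant and applies without
conditioning on connectivity. The new feature of Theorem~\ref{TK} is the
exponential tail. Its proof uses breadth-first search and the path switchings
of \cite{JPRR}, as does the proof in \cite{AC}. We switch at many levels at
once, and only with edges far from the root, so that large degrees cause
little difficulty.

The main idea for Theorem~\ref{TD} comes from \cite{ADJ}. There a path in the
tree is marked as a \emph{spine}. Each vertex of the spine with more than one
child leaves an additional subtree to be completed, and a forest with many
roots is unlikely to have the prescribed size. We let the core, together with
the paths to some marked leaves, take the place of the spine. If it consists
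of $m$ paths, the same mechanism keeps its total length at order $\sqrt{mn}$,
and each path receives a share of order $\sqrt{n/m}$. The law \eqref{law} of
this spine is a version of the composition-biased trees of \cite{AC}, written
in terms of size-biased sampling as in \cite{ABHK,AD}. We reach the rest of
the graph by repeatedly doubling the number of marked leaves, a device
familiar from line-breaking constructions of trees \cite{Aldous,BR,AD}.

\subsection{Remarks on optimality.}
For bounded degrees we obtain the order of the expected diameter for all
values of the other parameters.

\begin{theorem}\label{TL}
For every $\Delta\ge2$ there is $c(\Delta)>0$ such that if
$\max_vd_v\le\Delta$, then
\[
 \E\diam(G)\ge c(\Delta)\,\lambda\log(s+2).
\]
\end{theorem}

Let $\dd$ and $\dd'$ have the same values of $n_1$, $n_2$ and $s$, suppose
that $\max_vd_v\le3$, and let $G$ and $G'$ be the corresponding random
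graphs. Conjecture 2 of \cite{AC} states that $\diam(G')$ is stochastically
at most $\diam(G)$.

This is false. Take $\dd=(3,3,2,\dots,2)$ and $\dd'=(4,2,\dots,2)$, each with
$3k$ entries equal to 2, where $k\ge3$. Both have surplus 2. The graph $G'$
consists of two cycles with one common vertex and total length $3k+2$, so
$\diam(G')\ge3k/2$ always. With positive probability, $G$ consists of three
paths of length $k+1$ with common endpoints, and then
$\diam(G)=k+1<3k/2$.

The following weaker statement is true. Indeed, $G'$ has at most as many
vertices as $G$, so its value of $\lambda$ is no larger, and Theorems
\ref{TD} and~\ref{TL} apply.

\begin{corollary}\label{CC}
For $G$ and $G'$ as above, $\E\diam(G')\le C\E\diam(G)$.
\end{corollary}

\begin{remark}
The counterexample relies on vertices of degree two, and we do not know
whether stochastic domination holds when $n_2=0$. With unbounded degrees the
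diameter can be much smaller than $\lambda\log(s+2)$, as a star shows, and we
do not determine its order in that generality.
\end{remark}

\section{Preliminaries}\label{Sprel}

Give each vertex $v$ a set of $d_v$ labelled half-edges. A
\emph{configuration} is a perfect matching of all half-edges. Every simple
graph with degrees $\dd$ arises from $\prod_vd_v!$ configurations, so we may
regard $G$ as uniform among the configurations that are simple and connected.

Let $A$ be a set of leaves with $\kappa:=s+|A|\ge2$. Let $G_A$ be obtained
from $G$ by repeatedly deleting vertices of degree one that are not in $A$,
and let $K_A$ be obtained from $G_A$ by suppressing its vertices of degree
two. Thus $K_\emptyset=K$, and $G_A=G$ if $A$ contains all leaves. Each edge
of $K_A$ corresponds to a path in $G$ (closed, in the case of a loop). We call
the first and last half-edges of this path the \emph{ends} of the edge, and
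regard their labels as part of $K_A$. The \emph{length} of the edge is the
length of the path.

If $K_A$ has $\beta$ vertices outside $A$, then it has $\kappa+\beta-1$
edges. These vertices have degree at least three, so $\beta\le|A|+2s-2$.
Hence
\begin{equation}\label{edges}
 \kappa/2\le|E(K_A)|\le3\kappa.
\end{equation}
In particular, $K$ has fewer than $2s$ vertices, and between $s$ and $3s$
edges. The definition of $s$ similarly gives
\begin{equation}\label{n2}
 n-n_2\le2(n_1+s).
\end{equation}

We need one enumeration formula. Suppose that a graph has $R$ unmatched
half-edges, and that $W$ is a set of $N\ge1$ further vertices with
$R+\sum_{v\in W}(d_v-1)=N$. The number of ways to arrange $W$ into $R$ trees,
one hanging from each unmatched half-edge, is
\begin{equation}\label{forest}
 R\,(N-1)!\prod_{v\in W}d_v.
\end{equation}
To see this, choose at each $v\in W$ the half-edge leading to its parent, and
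list $W$ in breadth-first order. By the cycle lemma, a fraction $R/N$ of the
$N!$ orders encode a forest; see e.g.\ \cite{Pitman}.

A \emph{composition} of $b$ into $m$ parts is a vector of $m$ non-negative
integers with sum $b$.

\begin{lemma}\label{Lcomp}
Let $(X_1,\dots,X_m)$ be a uniformly random composition of $b$. Then, for
$1\le j\le m$ and $y\ge0$,
\begin{equation}\label{comp1}
 \P\bigl(X_1+\dots+X_j\ge16(1+b/m)(j+y)\bigr)\le e^{-y}.
\end{equation}
Furthermore,
\begin{equation}\label{comp2}
 \E\max_iX_i\ge\frac bm\log(m+1).
\end{equation}
\end{lemma}

\begin{proof}
Let $r:=\lceil16(1+b/m)(j+y)\rceil$. For \eqref{comp1} we may assume
$r\le b$, and then $m\ge2$. Write the composition as a random arrangement of
$b$ stars and $m-1$ bars. On the event in \eqref{comp1}, the first $r$
symbols include fewer than $j$ bars. The number of bars among them is
hypergeometric, with mean $\nu=r(m-1)/(b+m-1)\ge8(j+y)$. It is at most
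$\nu/2$ with probability at most $e^{-\nu/8}$ \cite[Theorem 2.10]{JLR}.

The composition can also be sampled by choosing $(p_1,\dots,p_m)$ uniformly
from the simplex and then taking a multinomial vector with $b$ trials. By
Jensen's inequality,
$\E\max_iX_i\ge b\E\max_ip_i=(b/m)\sum_{i=1}^m1/i$, which gives
\eqref{comp2}.
\end{proof}

An \emph{arc} is an edge of $K$ with one end chosen. Its \emph{tail} is the
vertex carrying that end, and its \emph{head} is the next vertex of $G$ along
the corresponding path. Note that the head need not belong to $K$.

\begin{lemma}\label{Larcs}
Among any $r$ edges of $K$, at least $r/4$ can be made into arcs in such a
way that no vertex is both a head and a tail, and each vertex is the head of
at most $\sqrt{2r}$ arcs.
\end{lemma}

\begin{proof}
Direct the edges of length at least two arbitrarily; the head of such an edge
lies on no other edge of $K$. The edges of length one form a simple graph.
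Direct each of them towards an endpoint of smaller or equal degree in that
graph. A vertex that is the head of $j$ of them has $j$ neighbours of degree
at least $j$, so $j^2\le2r$. Now colour the vertices of $G$ red and blue at
random, and keep the arcs with red tail and blue head. The expected number
kept is $r/4$.
\end{proof}

\section{A size-biased spine}\label{Sspine}

Fix a set $A$ of leaves with $\kappa=s+|A|\ge2$. We first expose enough of $G$
to remove the constraint of simplicity. Reveal $K_A$, and direct each of its
edges away from the end with the smaller label. For each loop, reveal the
first two internal vertices of its path. For each other edge that has a
parallel edge, reveal its first internal vertex, or the fact that it has none;
in the latter case call the edge \emph{frozen}. Whenever a vertex is revealed,
reveal also the two half-edges that the path uses there.

Let $S$ be $K_A$ subdivided by the revealed vertices; this is a simple graph.
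For each edge of $K_A$ that is not frozen, call the last edge of $S$ along it
\emph{free}, and let $m$ be the number of free edges. Each parallel class
contains at most one frozen edge, so $m\ge|E(K_A)|/2$. Thus
\begin{equation}\label{m}
 \kappa/4\le m\le3\kappa,\qquad |E(S)|\le6m.
\end{equation}

We now condition on everything revealed. Then $G$ is uniform among the
configurations obtained by subdividing the free edges with vertices outside
$S$, and hanging all remaining vertices as trees from the unused half-edges.
Indeed, each such configuration is simple and connected, and gives back the
same revealed data.

Let $U$ be the set of vertices outside $S$ with $d_v=2$, let $W$ be the set of
other vertices outside $S$, and put $N:=|W|$ and $M:=m+N$. Every leaf is in
$A\cup W$, and $G$ has $M+|U|+|E(S)|-m$ edges. Hence \eqref{n2} and \eqref{m}
give
\begin{equation}\label{M}
 \frac{n_1+s}4\le M\le5(n_1+s),\qquad
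 \frac{n+s}{12}\le M+|U|\le n+s.
\end{equation}

Let $G^\circ$ be $G$ with the vertices of $U$ suppressed. To recover $G$, we
insert these vertices into the $M$ edges of $G^\circ$ other than the non-free
edges of $S$. The number of ways to do so does not depend on $G^\circ$.
Therefore $G^\circ$ is uniform among its possible values and, given $G^\circ$,
the numbers of inserted vertices form a uniform composition of $|U|$ into $M$
parts.

List the vertices of $W$ that subdivide the free edges, one edge after
another, as $v_1,\dots,v_B$. We call this sequence the \emph{spine}. Let $R_0$
be the number of half-edges at vertices of $S$ that are not used in $S$, and
let
\[
 R_i:=R_0+\sum_{j=1}^i(d_{v_j}-2).
\]
Each vertex of the spine has degree at least three, so $R_i\ge i$. Since
$G^\circ$ has $R_B$ hanging trees with $N-B$ vertices in total, we have
$R_0+\sum_{v\in W}(d_v-1)=N$. If $N=0$, then $B=0$. If $N\ge1$, the last
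identity shows that $W$ contains a leaf, so $B<N$.

Suppose that $N\ge1$. A given spine of length $i$ can be split among the free
edges in $w(i):=\binom{m+i-1}{i}$ ways, and there are $d_v(d_v-1)$ choices of
half-edges at each of its vertices $v$. The remaining vertices are attached
according to \eqref{forest}. After division by $N!\prod_{v\in W}d_v$, we find
that the probability of the spine $(v_1,\dots,v_i)$ is proportional to
\begin{equation}\label{law}
 w(i)\cdot\prod_{j=1}^i\frac{d_{v_j}-1}{N-j+1}\cdot\frac{R_i}{N-i}.
\end{equation}
Moreover, given the spine, its division among the free edges is a uniform
composition of $B$ into $m$ parts.

Without the factor $w(i)$, \eqref{law} is the law of the following
procedure. When $i$ vertices have been drawn, stop with probability
$R_i/(N-i)$, and otherwise draw a new vertex, taking $v$ with probability
$(d_v-1)/(N-i)$. Let $B_0$ be the number of vertices drawn. Then $B$ has the
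distribution of $B_0$ biased by $w(B_0)$. The stopping probability at stage
$i$ is at least $i/N$, and we compare this with the growth of $w$.

\begin{lemma}\label{LB}
Let $\mu:=\sqrt{M/m}$. Conditionally on the revealed data, for all $y\ge0$,
\[
 \P\bigl(B\ge3\mu(m+y)\bigr)\le3e^{-y}.
\]
\end{lemma}

\begin{proof}
Let $i_0:=\lceil2\sqrt{mN}\rceil<3\mu m$. Since $B\le N$, we may assume that
$i_0<N$. Put $\rho:=i_0/N$, so $2\sqrt{m/N}\le\rho<1$. For $i\ge i_0$,
\[
 \frac{w(i+1)}{w(i)}=\frac{m+i}{i+1}\le1+\frac m{i_0}\le e^{\rho/4}.
\]
Given $B_0\ge i_0$, the variable $B_0-i_0$ is stochastically at most a
geometric variable $\Gamma$ with $\P(\Gamma=j)=\rho(1-\rho)^j$, $j\ge0$. Also,
$w$ is non-decreasing, so $\E w(B_0)\ge w(i_0)\P(B_0\ge i_0)$. Consequently,
\[
 \E\bigl(e^{\rho(B-i_0)/4};\,B\ge i_0\bigr)
 \le\E e^{\rho\Gamma/2}\le\frac{\rho}{1-e^{-\rho/2}}<3.
\]
The result follows by Markov's inequality, since $4/\rho\le2\mu$.
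\end{proof}

The next lemma is the form in which we use the spine.

\begin{lemma}\label{Lpaths}
Let $\kappa=s+|A|\ge2$ and $y\ge0$. Conditionally on $K_A$, the total length
of any $j\ge1$ given edges of $K_A$ is at most $C\theta(j+y)/\sqrt\kappa$ with
probability at least $1-5e^{-y}$.
\end{lemma}

\begin{proof}
Condition on all the revealed data, and let $X$ be the number of spine
vertices on the given edges. We claim that $X\le112\mu(j+y)$ with probability
at least $1-4e^{-y}$. By Lemma~\ref{LB} we may suppose that $B<3\mu(m+y)$. If
$y\ge m$, then $X\le B\le6\mu y$. If $y<m$, then $1+B/m\le7\mu$, and the claim
follows from \eqref{comp1}.

Given $G^\circ$, the vertices of $U$ on the given edges occupy at most $j+X$
parts of a uniform composition. By \eqref{comp1}, their number is at most
$16(1+|U|/M)(j+X+y)$ with probability at least $1-e^{-y}$. The given edges
have total length at most $3j$ in $S$. Their total length in $G$ is thus at
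most $C\mu(1+|U|/M)(j+y)$ with the required probability. Finally, by
\eqref{m} and \eqref{M},
\[
 \mu\Bigl(1+\frac{|U|}M\Bigr)=\frac{M+|U|}{\sqrt{mM}}
 \le\frac{4\theta}{\sqrt\kappa}.\qedhere
\]
\end{proof}

\section{Proofs}\label{Spf}

\begin{proof}[Proof of Theorem~\ref{TK}]
We show that, for a suitable $C_1$ and all integers $D$ with
$C_1\log s\le D\le s/25$,
\begin{equation}\label{kgoal}
 \P\bigl(\diam(K)\ge2D+4\bigr)\le2se^{-D}.
\end{equation}
The theorem follows by taking $D=\lceil C_1\log s+\log(2s)+y\rceil$, because
if $D>s/25$, then $\diam(K)<2s<50D$.

Fix a configuration $G$ with $\diam(K)\ge2D+4$, and let $k$ be the number of
edges of $K$. Take two vertices at distance at least $2D+4$ in $K$. For each
edge, one of these two vertices is at distance at least $D+2$ from both its
endpoints. Hence there is a vertex $o$ of $K$ such that at least $k/2$ edges
have both endpoints at distance at least $D+2$ from $o$. Call these edges
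\emph{far}.

\smallskip
\emph{Slow levels.}
Fix a breadth-first search tree of $K$ rooted at $o$, with levels
$L_0,L_1,\dots$. Let $b_i$ be the number of ends at vertices of $L_i$ that
belong to edges not going to $L_{i-1}$. Then $\sum_ib_i\le2k$, and $b_i\ge1$
for $i\le D$. An edge is \emph{spare at level $i$} if it is not in the tree
and joins $L_i$ to $L_i\cup L_{i+1}$. Let $r_i\le b_i$ be the number of such
edges.

Suppose that $f$ edges join $L_i$ to $L_{i+1}$, and that $g$ edges lie within
$L_i$. Then $b_i=f+2g$ and $r_i=f+g-|L_{i+1}|$. All degrees in $K$ are at
least three, so
\[
 b_{i+1}\ge3|L_{i+1}|-f=2f+3g-3r_i\ge\tfrac32b_i-3r_i.
\]
Call a level $i<D$ \emph{slow} if $b_{i+1}<\frac54b_i$. At a slow level,
$r_i\ge b_i/12$, and the vertices of $L_{i+1}$ carry $b_{i+1}+f\le3b_i$ ends.
A run of $j$ levels that are not slow, ending just before level $i$, forces
$b_i\ge(5/4)^j$. Therefore
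\begin{equation}\label{slow}
 D\le5\log(2k)+\sum_{i\text{ slow}}(1+5\log b_i).
\end{equation}

Put $t_i:=\lceil\sqrt{b_i}/200\rceil$. There is an absolute constant $C_2$
with $1+5\log b_i\le C_2t_i$. Define $\eta>0$ by
$(16000\eta)^{1/(4C_2)}=1/(2e)$. At most $2/\eta$ levels have $b_i>\eta k$.
Thus, if $C_1$ is large enough, the slow levels with $b_i\le\eta k$ contribute
at least $D/2$ to \eqref{slow}. Keeping either the even or the odd ones, we
get a set $I\subseteq\{0,\dots,D-1\}$ such that
\begin{equation}\label{t}
 \frac D{4C_2}\le t:=\sum_{i\in I}t_i
 \le D+\frac{\sqrt{2kD}}{200}\le\frac k{20}.
\end{equation}
Here the upper bound uses the Cauchy--Schwarz inequality and $D\le k/25$.

\smallskip
\emph{Switching.}
Apply Lemma~\ref{Larcs} to the far edges, and to the spare edges at each level
$i\in I$. We obtain at least $k/8$ far arcs, and at least $b_i/48$ spare arcs
at level $i$. All choices made so far are to follow some fixed rule.

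For each $i\in I$ in turn, choose $t_i$ pairs, each consisting of a spare arc
at level $i$ and a far arc. Each choice is uniform, subject to two
restrictions: the arcs chosen for the same level have distinct heads, and no
far arc is chosen twice. For a spare arc there are always at least
\[
 b_i/48-(t_i-1)\sqrt{2b_i}\ge b_i/100
\]
options. For a far arc there are at least $k/8-(t_i-1)\sqrt{2k}-t\ge k/20$, by
\eqref{t}. Each outcome of the choices thus has probability at most
\begin{equation}\label{mass}
 \prod_{i\in I}\Bigl(\frac{2000}{b_ik}\Bigr)^{t_i}
 \le(16000\eta)^t\prod_{i\in I}(8b_i^2)^{-t_i}
 \le(2e)^{-D}\prod_{i\in I}(8b_i^2)^{-t_i}.
\end{equation}

Consider a chosen pair. Let the spare arc have chosen end $a$ and other end
$a'$, and let the far arc have chosen end $z$ and other end $z'$. We
\emph{switch} the pair by exchanging the half-edges matched to $a$ and to $z$
in $G$. This removes two edges of $G$, and joins the tail of each arc to the
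head of the other. In the kernel, it replaces the edges with ends $\{a,a'\}$
and $\{z,z'\}$ by edges with ends $\{a,z'\}$ and $\{z,a'\}$. Let $G^*$ be the
result of switching all $t$ pairs. Its kernel has the same vertices and ends
as $K$.

The configuration $G^*$ is simple. Each new edge joins a vertex on a spare
edge of level less than $D$ to a vertex on a far edge, and two such vertices
are distinct and non-adjacent in $G$. New edges from different levels of $I$
have different endpoints on the spare side, since these levels differ by at
least two. Within one level, the edges from spare tails to far heads are
distinct, because the far heads are. Likewise, the edges from far tails to
spare heads are distinct. An edge of the first kind cannot equal one of the
second kind, because no vertex is both a far head and a far tail.

Also, $G^*$ is connected. The search tree is intact on $L_0\cup\dots\cup L_D$.
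From any other vertex of $K$, follow the search tree towards $o$. We reach
either $L_D$ or an endpoint of a switched far edge, and such an endpoint is
adjacent to $L_0\cup\dots\cup L_D$ in the new kernel.

\smallskip
\emph{Counting.}
Given $G^*$, $o$ and $I$, we reconstruct $G$ and the chosen pairs, one level
at a time. Let $i\in I$, and suppose that the switchings at lower levels have
been found and undone. No edge meeting $L_0\cup\dots\cup L_{i-1}$ is then
altered, so a search from $o$ determines $L_i$, $b_i$ and $t_i$.

For each of the $t_i$ spare arcs, specify an end at $L_i$ ($b_i$ options), and
whether this is the chosen end (2 options). For those arcs whose other end is
also at $L_i$, specify that end too ($b_i$ options). The remaining ends at
$L_i$ have not been switched, and they include those of all tree edges, so
they determine $L_{i+1}$. Now specify the other ends that lie at $L_{i+1}$ (at
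most $3b_i$ options each). In all, there are at most $(8b_i^2)^{t_i}$
possibilities. Once $a$ and $a'$ are known, $z$ is the opposite end of the
kernel edge containing $a'$, and the switching can be undone.

It follows that the products $\prod_{i\in I}(8b_i^2)^{-t_i}$, summed over all
$G$ and all choices leading to the given $(G^*,o,I)$, total at most 1. There
are at most $2s$ possibilities for $o$, and at most $2^D$ for $I$. Let each
configuration with $\diam(K)\ge2D+4$ distribute unit mass according to the law
of $G^*$. By \eqref{mass}, each simple connected configuration receives mass
at most $2s\,2^D(2e)^{-D}=2se^{-D}$. This proves \eqref{kgoal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}]
We prove that, for all $y\ge0$,
\begin{equation}\label{goal}
 \P\Bigl(\diam(G)>C_3\,\theta\,\frac{\log(s+2)+y}{\sqrt{s+1+y}}\Bigr)
 \le Ce^{-y}.
\end{equation}
This implies the theorem: choose $y$ so that $C_3\theta y/\sqrt{s+1+y}=x$, and
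note that then $y\ge x/(C_3\lambda)$ and $y\ge x^2/(C_3\theta)^2$.

We may assume that $y\ge2$. We may also assume that $y<n_1+s$, since otherwise
$\theta y/\sqrt{s+1+y}\ge\theta\sqrt{y/3}\ge n/\sqrt3$. Let
$\kappa:=\max(s,\lceil y\rceil)$, so $2\le\kappa\le n_1+s$, and $\kappa$ is
within a constant factor of $s+1+y$. For $i\ge0$, let $A_i$ consist of the
first $2^i\kappa-s$ leaves in the order of their labels, or of all leaves if
there are fewer. Put $h:=\log(s+2)+y$, and note that $\log\kappa\le Ch$.

We begin with $G_{A_0}$. With probability at least $1-e^{-y}$,
\begin{equation}\label{ka}
 \diam(K_{A_0})\le Ch.
\end{equation}
If $y\le s$, then $A_0=\emptyset$, and this is Theorem~\ref{TK}. If $y>s$,
then \eqref{ka} always holds, since $K_{A_0}$ has at most $3\lceil y\rceil$
edges.

Condition on a value of $K_{A_0}$ satisfying \eqref{ka}. For each pair of its
edges, fix a connected set of at most $Ch+2$ edges containing both. There are
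at most $9\kappa^2$ pairs. Apply Lemma~\ref{Lpaths} to each of these sets,
with $y+\log(9\kappa^2)$ in place of $y$. We conclude that, with probability
at least $1-6e^{-y}$,
\begin{equation}\label{base}
 \diam(G_{A_0})\le C\theta h/\sqrt\kappa.
\end{equation}

Next, let $v\in A_{i+1}\setminus A_i$. There are at most $2^i\kappa$ such
leaves, and if there is one, then $s+|A_i|=2^i\kappa$. The distance from $v$
to $G_{A_i}$ is the length of the edge of $K_{A_i\cup\{v\}}$ at $v$. Apply
Lemma~\ref{Lpaths} to this edge, with $y+\log(2^i\kappa)+i$ in place of $y$.
Outside an event of probability at most $\sum_{i\ge0}5e^{-y-i}\le8e^{-y}$, for
every $i$, all vertices of $G_{A_{i+1}}$ are within distance
$C\theta(h+i)/\sqrt{2^i\kappa}$ of $G_{A_i}$. Since $G_{A_i}=G$ for large $i$,
every vertex of $G$ is then within distance
\[
 \sum_{i\ge0}\frac{C\theta(h+i)}{\sqrt{2^i\kappa}}
 \le\frac{C\theta h}{\sqrt\kappa}
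\]
of $G_{A_0}$. Together with \eqref{base}, this gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CD}]
By \eqref{n2}, $\eps(n+s)\le3(n_1+s)$. Hence
\[
 \theta^2\le\frac{3(n+s)}\eps,\qquad
 \lambda^2\le\frac3\eps\Bigl(1+\frac n{s+1}\Bigr),
\]
and \eqref{cd1} follows from Theorem~\ref{TD}.

Since $s\le n^2$, these bounds also give $\lambda\log(s+2)\le C\sqrt{n/\eps}$.
For \eqref{cd2} we may thus assume that $x\le n$, and that $x$ exceeds a large
multiple of $\lambda\log(s+2)$. If $s\le n$, then
$x^2/\theta^2\ge\eps x^2/(6n)$. If $s>n$, then
$x/\lambda\ge x\sqrt{\eps/6}\ge\eps x^2/(6n)$. In both cases \eqref{cd2}
follows from Theorem~\ref{TD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TL}]
If $G$ is a cycle, then $\theta=n+1$ and the result is clear. Otherwise there
is a set $A$ of leaves with $s+|A|=\max(s,2)$. We use the construction of
Section~\ref{Sspine}, and condition on the revealed data. We first show that
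\begin{equation}\label{lowB}
 \E(m+B)\ge c\Delta^{-3/2}\sqrt{mM}.
\end{equation}
This is trivial if $N=0$, so suppose that $N\ge1$.

For a possible spine $\sigma$ of length $i$, let $\omega(\sigma)$ be the
weight \eqref{law}, and let $\pi(\sigma):=R_i/(N-i)$. Appending a vertex does
not decrease $\pi$, so
\[
 (i+1)\sum_v\omega(\sigma v)\ge(m+i)\bigl(1-\pi(\sigma)\bigr)\omega(\sigma).
\]
Summing over $\sigma$ gives $\E B\ge\E\bigl((m+B)(1-\pi)\bigr)$, where $\pi$
is evaluated at the spine. Equivalently, $m\le\E\bigl((m+B)\pi\bigr)$. The
graph $S$ has at most $7m$ vertices and $\pi\le1$, so
\[
 \pi\le\frac{R_B+B}N\le\frac{7\Delta(m+B)}N.
\]
Writing $Y:=m+B$, we obtain
$\E Y^2\ge\max\bigl(m^2,mN/(7\Delta)\bigr)\ge mM/(14\Delta)$. On the other
hand, Lemma~\ref{LB} gives $\E Y^4\le C(mM)^2$. Now \eqref{lowB} follows from
H\"older's inequality $\E Y^2\le(\E Y)^{2/3}(\E Y^4)^{1/3}$.

Let $T$ be the total number of vertices of $U\cup W$ that subdivide the free
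edges in $G$. By \eqref{lowB}, \eqref{m} and \eqref{M},
\[
 \frac{\E(m+T)}m=\frac{\E(m+B)}m\Bigl(1+\frac{|U|}M\Bigr)
 \ge c\Delta^{-3/2}\,\frac{M+|U|}{\sqrt{mM}}\ge c\Delta^{-3/2}\lambda.
\]
Given $T$, the numbers of these vertices on the $m$ free edges form a uniform
composition, since the number of ways to complete the configuration does not
depend on how their sequence is split. If one part equals $X$, then the middle
vertex of the corresponding path is at distance at least $X/2$ from all
vertices of $K_A$. Hence \eqref{comp2} yields
\[
 2\E\diam(G)+\log(m+1)\ge\frac{\E(m+T)}m\log(m+1)
 \ge c\Delta^{-3/2}\lambda\log(s+2).
\]
Finally, $m\le\Delta n\le\Delta^{\diam(G)+2}$, so
$\log(m+1)\le4\diam(G)\log\Delta$. The second term on the left can therefore
be absorbed into the first, and averaging over the revealed data completes the
proof.
\end{proof}

\end{document}
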